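\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem*{grproblem}{Growth Problem}
\newtheorem*{grtheorem}{Growth Theorem}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}[1]{\mathbf{#1}}

\title{Zn\'am's problem has exponentially many solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zn\'am's problem asks for sets of $k$ integers greater than $1$ in which every element is a proper divisor of the product of the others plus one. Such sets exist for all $k\geq 5$, but the known lower bounds for their number are constant in $k$.

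We prove that their number tends to infinity, and that it grows at least exponentially. The same follows for the number of Giuga sequences of length $k$. The proof uses the dynamics of Sylvester's map $t\mapsto t^2+t$ at the primes $5$ and $41$ to construct a tree of solutions in which every branch keeps branching.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
In 1972 Zn\'am asked for which $k\geq 2$ there are integers $x_1,\dots,x_k>1$ such that
\begin{equation}\label{eq:znam}
x_i \ \text{ is a proper divisor of } \ 1+\prod_{j\neq i}x_j \qquad\text{for every } i.
\end{equation}
Let $Z(k)$ be the number of sets $\{x_1,\dots,x_k\}$ with this property. The word `proper' excludes the initial segments of Sylvester's sequence $2,3,7,43,1807,\dots$, in which each term equals the product of the earlier ones plus one.

Skula \cite{Skula} showed that $Z(k)=0$ for $k\leq 4$, and Sun \cite{Sun} proved that $Z(k)\geq 1$ for every $k\geq 5$. For $k\leq 8$ the sets have been tabulated, see \cite{JS,BH,BV}. Sun's bound was improved in \cite{CLZ,SC}, and the best general result known to us is that of Cao and Jing \cite{CJ}:
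\[
Z(k)\geq 39\qquad\text{for } k\geq 12.
\]

\subsection{}
The constructions in these works go through the unit fraction equation
\begin{equation}\label{eq:unit}
\frac1{x_1}+\dots+\frac1{x_k}+\frac1{x_1\cdots x_k}=1.
\end{equation}
This equation also has a geometric meaning. By Brenton and Hill \cite{BH}, a normal surface singularity whose resolution graph is a star of rational curves, with self-intersection $-1$ at the centre and $-x_1,\dots,-x_k$ at the ends, has an integral homology sphere link exactly when (\ref{eq:unit}) holds. The solutions in primes correspond to the primary pseudoperfect numbers; see \cite{Wang} for recent work on these. Changing the sign of the last term leads to the {\it Giuga sequences} of \cite{BBBG}. They are the sets of integers $x_i>1$ for which $\sum_i 1/x_i-\prod_i 1/x_i$ is a positive integer.

The number of all representations of $1$ as a sum of $k$ distinct unit fractions grows extremely fast \cite{Kon}. However, the constructions which show this use denominators with many common factors, whereas (\ref{eq:znam}) forces the $x_i$ to be pairwise coprime.

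Sun and Cao \cite{SC} conjectured that $Z(k)$ grows monotonically with $k$. Lagarias \cite{Lag} studied a family of systems of congruences which contains those of Zn\'am and of Giuga. He stated the estimation of the number of their solutions, and in particular of the number of Giuga sequences, as an open problem. The bounds quoted above leave even the first question in this direction unanswered.

\begin{grproblem}
Does $Z(k)$ tend to infinity? If so, does it grow faster than every polynomial?
\end{grproblem}

\subsection{}
We answer both parts affirmatively.

\begin{grtheorem}
For every $k\geq 19$ one has $Z(k)\geq 2^{(k-124)/46}$.
\end{grtheorem}

The sets we count satisfy (\ref{eq:unit}). Hence we also obtain exponential lower bounds for the number of the resolution graphs of Brenton and Hill, and for the number of Giuga sequences. We do not prove that $Z(k)$ is monotonic, nor do we determine its true order of growth.

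\vspace{0.2cm}
The proof runs as follows. A solution of (\ref{eq:unit}) with product $b$ can always be extended by the term $b+1$, which replaces $b$ by $f(b)=b^2+b$. Other extensions are available if $b$ satisfies suitable congruences. They involve divisions, so using one of them destroys the congruence which made it possible. To branch indefinitely one has to restore this congruence.

We use an extension by three terms whose divisions are by $5$ and $41$ only. It is available when $b$ lies at a certain point of a $2$-cycle of $f$ modulo $5$ and of a $5$-cycle of $f$ modulo $41$. The first cycle is attracting, and this fixes the outcome modulo $5$. Near the second cycle $f$ acts as a rotation. By iterating $f$ before the extension we can therefore perturb $b$ modulo $41^2$ without changing the divisibility conditions. At least four of any ten consecutive perturbations give a new product which returns to both cycles, and then the process can start again. All the calculations are displayed below and can be checked by hand.

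\subsection{}
Section \ref{s:prel} describes the extensions of a solution and recalls the classical ones. Section \ref{s:dyn} contains the calculations at the primes $5$ and $41$. In section \ref{s:growth} we establish the branching property (Proposition \ref{prop:branch}) and deduce the main result (Theorem \ref{thm:main}). We also show there that all the quotients in (\ref{eq:znam}) can be made arbitrarily large at the same time, and we close with some remaining questions.

\section{Preliminaries}\label{s:prel}

\subsection{Solutions and their extensions}

\subsubsection{\bf Proper solutions}
By a {\it solution} we mean a non-empty set $X=\{x_1,\dots,x_k\}$ of integers greater than $1$ which satisfies (\ref{eq:unit}). Its {\it length} is $|X|=k$ and its {\it product} is $P=P(X)=x_1\cdots x_k$.

Multiplying (\ref{eq:unit}) by $P$ gives $\sum_iP/x_i+1=P$. Hence $x_i$ divides $P/x_i+1$, and the $x_i$ are pairwise coprime. We call the integer $(P/x_i+1)/x_i$ the {\it quotient} of $x_i$. The largest element of $X$ has the smallest quotient. If this quotient is at least $2$, then $X$ is called {\it proper}. Every proper solution satisfies (\ref{eq:znam}).

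A solution $Y$ {\it extends} $X$ if $X$ consists of the $|X|$ smallest elements of $Y$.

\subsubsection{\bf Chains}
For a solution with product $b$ the remainder $1-\sum_i1/x_i$ equals $1/b$. We describe an extension by listing the numerators of the subsequent remainders.

\begin{definition}
A {\it chain} is a sequence $w=(a_1,\dots,a_r)$ of $r\geq0$ integers greater than $1$. Put $a_0=a_{r+1}=1$. For a positive integer $b$ define
\begin{equation}\label{eq:rec}
b_0=b,\qquad y_j=\frac{b_j+a_{j+1}}{a_j},\qquad b_{j+1}=b_jy_j\qquad(0\leq j\leq r),
\end{equation}
and set $\Phi_w(b)=b_{r+1}$. The chain is {\it admissible} for $b$ if all the $y_j$ are integers.
\end{definition}

\begin{lemma}\label{lem:ext}
Let $X$ be a solution with product $b$. Let $w=(a_1,\dots,a_r)$ be admissible for $b$, and assume that $a_j\leq b$ for all $j$. Then $y_0<\dots<y_r$, and $Y=X\cup\{y_0,\dots,y_r\}$ is a solution which extends $X$. Its product is $\Phi_w(b)$ and its smallest quotient is $a_r$. In particular, $Y$ is proper if $r\geq1$.
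\end{lemma}

\begin{proof}
By (\ref{eq:rec}) we have
\[
\frac{a_j}{b_j}-\frac1{y_j}=\frac{a_jy_j-b_j}{b_jy_j}=\frac{a_{j+1}}{b_{j+1}}.
\]
Summing over $j$ gives $1/b=\sum_j1/y_j+1/b_{r+1}$, so the enlarged list satisfies (\ref{eq:unit}). The term $y_0=b+a_1$ exceeds every element of $X$. For $j\geq1$ we have
\[
y_j>\frac{b_j}{a_j}=\frac{b_{j-1}}{a_j}\,y_{j-1}\geq y_{j-1}.
\]
Finally, the quotient of the largest term is $(b_r+1)/y_r=a_r$.
\end{proof}

\subsection{The classical extensions}

\subsubsection{\bf Sylvester steps}
The empty chain is always admissible. It adds the single term $b+1$ and replaces the product $b$ by
\[
f(b)=b^2+b.
\]
We call this a {\it Sylvester step}. We write $f^n$ for the $n$-th iterate of $f$.

\subsubsection{\bf Extensions by two terms}
The chain $(d)$ is admissible for $b$ exactly when $d$ divides $b^2+1$. It adds the terms $b+d$ and $b+(b^2+1)/d$. This construction is the standard source of proper solutions, cf.\ \cite{JS,CLZ,BH}.

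\begin{example}\label{ex:seeds}
The sets $\{2,3,7,43\}$ and $\{2,3,11,23,31\}$ are solutions, with products $1806$ and $47058$. Since
\[
1806^2+1=17\cdot191861\qquad\text{and}\qquad 47058^2+1=185\cdot11970029,
\]
the chains $(17)$ and $(185)$ give the two known solutions
\[
S=\{2,3,7,43,1823,193667\},\qquad T=\{2,3,11,23,31,47243,12017087\}.
\]
Their products satisfy
\[
\begin{array}{ll}
P(S)\equiv1\cdot3\cdot2\equiv1\pmod5,\quad & P(S)\equiv2\cdot19\cdot24\equiv10\pmod{41},\\[2pt]
P(T)\equiv3\cdot3\cdot2\equiv3\pmod5,\quad & P(T)\equiv31\cdot11\cdot28\equiv36\pmod{41}.
\end{array}
\]
\end{example}

\begin{remark}\label{rem:classical}
Let us explain why these two constructions are hard to iterate. If a prime $q$ divides $b^2+1$, then the iterates $f^n(b)$, $n\geq1$, alternate between $-1+b$ and $-1-b$ modulo $q$. Thus $f^n(b)^2+1\equiv1\pm2b\pmod q$. Since $(1-2b)(1+2b)\equiv5\pmod q$, the only prime which can divide two of the numbers $f^n(b)^2+1$ is $5$.

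The prime $5$ does recur: if $b\equiv17\pmod{25}$, then the chain $(5)$ is admissible after every even number of Sylvester steps. But the second term it adds is divisible by $5$. All later products are then divisible by $5$, so this chain can never be used again on the new branch.
\end{remark}

\section{Sylvester's map at the primes $5$ and $41$}\label{s:dyn}

\subsection{Two cycles}

Since $f(2+5t)=6+25t+25t^2$, we have
\begin{equation}\label{eq:five}
b\equiv2\pmod5\quad\Longrightarrow\quad f(b)\equiv6\ \text{ and }\ f^2(b)\equiv17\pmod{25}.
\end{equation}
In particular, $f$ interchanges $6$ and $17$ modulo $25$.

Modulo $41$ one has $f(t)\equiv f(40-t)$, and the values at $t=0,1,\dots,20$ are
\[
0,\,2,\,6,\,12,\,20,\,30,\,1,\,15,\,31,\,8,\,28,\,9,\,33,\,18,\,5,\,35,\,26,\,19,\,14,\,11,\,10.
\]
Hence $f$ has the cycle
\[
35\mapsto30\mapsto28\mapsto33\mapsto15\mapsto35\pmod{41}.
\]
Let $\B$ be the set of the $23$ residues in the following table. A residue in the column labelled $\delta$ reaches $35$ after $\delta$ applications of $f$. The last row is used in Lemma \ref{lem:return}.
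\begin{equation}\label{eq:basin}
\begin{array}{c|c|c|c|c|c|c|c|c|c}
\delta&0&1&2&3&4&5&6&7&8\\ \hline
\text{residues}&35&15,25&7,33&12,28&3,10,&5,20&4,14,&16,18,&13,27\\
&&&&&30,37&&26,36&22,24&\\ \hline
n&5&11&7&3&9&5&11&7&13
\end{array}
\end{equation}

\begin{definition}
A positive integer $b$ is {\it fertile} if $b\equiv17\pmod{25}$ and $b\equiv35\pmod{41}$, that is, if $b\equiv117\pmod{1025}$. In this case we define $v(b)\in\Z/41\Z$ by
\[
b\equiv486+41\,v(b)\pmod{41^2}.
\]
A solution is {\it fertile} if its product is fertile.
\end{definition}

\begin{lemma}\label{lem:return}
Let $b$ be a positive integer with $b\equiv1\pmod5$, whose residue modulo $41$ lies in $\B$. Then $f^n(b)$ is fertile for an odd $n\leq13$, namely the one given in (\ref{eq:basin}).
\end{lemma}

\begin{proof}
We have $f(b)\equiv2\pmod5$. By (\ref{eq:five}) it follows that $f^n(b)\equiv17\pmod{25}$ for every odd $n\geq3$. In each column of (\ref{eq:basin}) the number $n$ is odd, at least $\max\{3,\delta\}$, and congruent to $\delta$ modulo $5$. Therefore $f^n(b)\equiv35\pmod{41}$ as well.
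\end{proof}

The next lemma provides the perturbations.

\begin{lemma}\label{lem:rot}
If $b$ is fertile, then so is $f^{10}(b)$, and $v(f^{10}(b))=4\,v(b)$.
\end{lemma}

\begin{proof}
Modulo $41^2=1681$ the map $f$ has the cycle
\begin{equation}\label{eq:cycle}
486\mapsto1342\mapsto274\mapsto1386\mapsto999\mapsto486.
\end{equation}
As $f'(t)=2t+1$, the chain rule gives
\[
(f^5)'(486)\equiv30\cdot20\cdot16\cdot26\cdot31\equiv-2\pmod{41}.
\]
Thus Taylor's formula yields
\begin{equation}\label{eq:rot}
f^5(486+41v)\equiv486+41\cdot(-2v)\pmod{41^2}.
\end{equation}
We apply this twice, and note that $f^{10}(b)\equiv17\pmod{25}$ by (\ref{eq:five}).
\end{proof}

\subsection{The chain $(5,41)$}

From now on we write $\Phi=\Phi_{(5,41)}$. This chain can be seen in one of the smallest known solutions: it leads from $\{2,3,7\}$ to $\{2,3,7,47,403,19403\}$. We will use it at a different residue modulo $41$.

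\begin{lemma}\label{lem:phi}
The chain $(5,41)$ is admissible for every fertile $b$, and
\[
\Phi(b)\equiv1\pmod5,\qquad \Phi(b)\equiv28-16\,v(b)\pmod{41}.
\]
\end{lemma}

\begin{proof}
The recursion (\ref{eq:rec}) reads
\[
b_1=b(b+5),\quad y_1=\frac{b_1+41}5,\quad b_2=b_1y_1,\quad y_2=\frac{b_2+1}{41},\quad\Phi(b)=b_2y_2.
\]
First, $b_1\equiv17\cdot22\equiv24\pmod{25}$. Hence $y_1$ is an integer, $y_1\equiv3\pmod5$ and $b_2\equiv2\pmod5$.

Next, write $b\equiv-6+41s\pmod{41^2}$, where $s=12+v(b)$. Then $b_1\equiv6-7\cdot41s\pmod{41^2}$, and
\[
5(b_2+1)=b_1^2+41b_1+5\equiv41(7-84s)\pmod{41^2}.
\]
So $y_2$ is an integer and $5y_2\equiv7-2s\pmod{41}$. Since $b_2\equiv-1\equiv5\cdot8\pmod{41}$, we obtain
\[
\Phi(b)\equiv8(7-2s)\equiv28-16\,v(b)\pmod{41}.
\]
Finally, $41\equiv1\pmod5$ gives $y_2\equiv b_2+1\equiv3\pmod5$. Thus $\Phi(b)\equiv2\cdot3\equiv1\pmod5$.
\end{proof}

In contrast with Remark \ref{rem:classical}, the prime $5$ does not enter the product. We have no control over $v(b)$, so the behaviour at $41$ must be favourable for each of its values. This is the content of the following statement.

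\begin{proposition}\label{prop:four}
For every fertile $b$ there are at least four integers $j\in\{0,1,\dots,9\}$ such that the residue of $\Phi(f^{10j}(b))$ modulo $41$ lies in $\B$.
\end{proposition}

\begin{proof}
Put $u=-16\,v(b)$. By Lemmas \ref{lem:rot} and \ref{lem:phi},
\[
\Phi(f^{10j}(b))\equiv28+4^ju\pmod{41}.
\]
If $u=0$, then every $j$ will do, because $28\in\B$. Otherwise we use that $4$ has order $10$ modulo $41$. The four cosets of $\langle4\rangle$ in $(\Z/41\Z)^\times$ are represented by $1,2,3,6$. The table lists $28+4^ju$ for these values of $u$, with the elements of $\B$ in bold.
\[
\begin{array}{c|cccccccccc}
u\backslash j&0&1&2&3&4&5&6&7&8&9\\ \hline
1&29&32&\g{3}&\g{10}&38&\g{27}&\g{24}&\g{12}&\g{5}&\g{18}\\
2&\g{30}&\g{36}&19&\g{33}&\g{7}&\g{26}&\g{20}&\g{37}&23&8\\
3&31&40&\g{35}&\g{15}&17&\g{25}&\g{16}&21&0&39\\
6&34&11&1&2&6&\g{22}&\g{4}&\g{14}&\g{13}&9
\end{array}
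\]
Any non-zero $u$ gives a cyclic shift of one of the rows, and each row has at least four bold entries.
\end{proof}

\section{The growth of the number of solutions}\label{s:growth}

\subsection{Branching and the lower bound}

Two facts are needed for the count. Every fertile solution has four independent fertile extensions of bounded additional length, and fertile solutions exist with lengths of both parities.

\begin{proposition}\label{prop:branch}
Every fertile solution $X$ has fertile extensions $X_1,\dots,X_4$ with the following properties.
\begin{itemize}
\item[(a)] The numbers $\ell_i=|X_i|-|X|$ are positive and even, and $\ell_i\leq66+10i$.
\item[(b)] No solution extends both $X_i$ and $X_{i'}$ for $i\neq i'$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $b=P(X)$, so that $b\geq117$. Let $j_1<j_2<j_3<j_4$ be given by Proposition \ref{prop:four}; then $j_i\leq5+i$. Starting from $X$, perform $10j_i$ Sylvester steps and then apply the chain $(5,41)$. By Lemmas \ref{lem:ext}, \ref{lem:rot} and \ref{lem:phi} this gives a solution. Its product is congruent to $1$ modulo $5$ and lies in $\B$ modulo $41$. By Lemma \ref{lem:return}, an odd number $n_i\leq13$ of further Sylvester steps leads to a fertile solution $X_i$. We have $\ell_i=10j_i+3+n_i$, which proves (a).

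For (b), let $i<i'$ and $c=f^{10j_i}(b)$. List the elements of each solution in increasing order. The element in position $|X|+10j_i+1$ is $c+5$ in $X_i$, while it is $c+1$ in $X_{i'}$. Extending a solution does not change this element.
\end{proof}

\begin{lemma}\label{lem:seeds}
There are fertile solutions of lengths $15$ and $18$.
\end{lemma}

\begin{proof}
The solution $S$ of Example \ref{ex:seeds} has length $6$, and its product is congruent to $1$ modulo $5$ and to $10$ modulo $41$. Two Sylvester steps applied to $T$ give a solution of length $9$ with the same residues, because $3\mapsto2\mapsto1$ modulo $5$ and $36\mapsto20\mapsto10$ modulo $41$. By Lemma \ref{lem:return}, both become fertile after nine Sylvester steps.
\end{proof}

\begin{theorem}\label{thm:main}
For every $k\geq19$ there are at least $2^{(k-124)/46}$ proper solutions of length $k$. In particular, $Z(k)\geq2^{(k-124)/46}$.
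\end{theorem}

\begin{proof}
For a fertile solution $X$ and an even integer $m\geq2$, let $N(X,m)$ be the number of proper solutions of length $|X|+m$ which extend $X$. We prove by induction on $m$, for all fertile $X$ at once, that
\begin{equation}\label{eq:count}
N(X,m)\geq2^{(m-106)/46}.
\end{equation}

After $m-2$ Sylvester steps the product is still congruent to $17$ modulo $25$, so the chain $(5)$ is admissible. By Lemma \ref{lem:ext} it gives a proper solution. Thus $N(X,m)\geq1$, which proves (\ref{eq:count}) for $m\leq106$.

Let $m\geq108$, and take $X_i$ and $\ell_i$ from Proposition \ref{prop:branch}. Each $m-\ell_i$ is even and satisfies $2\leq m-\ell_i<m$. Moreover, the average of the $\ell_i$ is at most $91$. Part (b) of the proposition, the induction hypothesis and the inequality of arithmetic and geometric means give
\[
N(X,m)\geq\sum_{i=1}^4N(X_i,m-\ell_i)\geq2^{(m-106)/46}\sum_{i=1}^42^{-\ell_i/46}\geq2^{(m-106)/46}\cdot4\cdot2^{-91/46}.
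\]
Since $4\cdot2^{-91/46}>1$, this completes the induction.

Now let $X$ be a fertile solution of length $15$ if $k$ is odd, and of length $18$ if $k$ is even. The theorem follows from (\ref{eq:count}) with $m=k-|X|\geq k-18$.
\end{proof}

\begin{cor}
For every $k\geq20$ there are at least $2^{(k-125)/46}$ Giuga sequences of length $k$.
\end{cor}

\begin{proof}
We use the usual passage between the two equations, cf.\ \cite{BBBG}. Let $X$ be a solution of length $k-1$ with product $b$. Then $b-1$ exceeds every element of $X$, and
\[
\sum_{x\in X}\frac1x+\frac1{b-1}-\frac1{b(b-1)}=\sum_{x\in X}\frac1x+\frac1b=1.
\]
So $X\mapsto X\cup\{b-1\}$ is an injective map to the set of Giuga sequences of length $k$.
\end{proof}

\begin{example}\label{ex:eighteen}
Let $X$ be the fertile solution of length $18$ obtained from $T$, and let $b=P(X)=f^{11}(P(T))$. Since $f(P(T))\equiv20\pmod{41}$ and $f'(20)=41$, we have $f^2(P(T))\equiv420\pmod{41^2}$. Modulo $41^2$ the orbit continues as
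\[
420\mapsto315\mapsto361\mapsto1245\mapsto1388=486+41\cdot22.
\]
By (\ref{eq:rot}) we get $v(b)=-44=-3$, so $u=7$ in the proof of Proposition \ref{prop:four}. For $j=0,\dots,9$ the residues of $\Phi(f^{10j}(b))$ modulo $41$ are
\[
\g{35},\ \g{15},\ 17,\ \g{25},\ \g{16},\ 21,\ 0,\ 39,\ 31,\ 40.
\]
The four resulting fertile extensions of $X$ have lengths $26$, $42$, $62$ and $68$.
\end{example}

\subsection{Solutions with large quotients}

Condition (\ref{eq:znam}) requires all the quotients to be at least $2$, and in the solutions constructed above the smallest quotient is $5$. The rotation of Lemma \ref{lem:rot} also controls the higher $41$-adic digits of the product. This allows us to replace $2$ by any bound. The first step of the proof below is a standard argument on the lifting of cycles, cf.\ \cite{DZ}.

\begin{proposition}
For every $m\geq1$ there are infinitely many solutions whose smallest quotient is $41^m$.
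\end{proposition}

\begin{proof}
Put $p=41$ and $G=f^{100}$. Apply twenty Sylvester steps to the solution $X$ of Example \ref{ex:eighteen}, and let $b$ now denote the product of the result. Then $b$ is fertile, $v(b)\neq0$ and $\Phi(b)\equiv17\pmod p$. Every $G^n(b)$ is the product of a fertile solution, so $c_n=f^3(\Phi(G^n(b)))$ is the product of a solution. It is enough to show that $p^m$ divides $c_n^2+1$ for infinitely many $n$. Indeed, Lemma \ref{lem:ext} then applies to the chain $(p^m)$ as soon as $c_n\geq p^m$.

\vspace{0.1cm}
{\bf I.} \ We claim that the sequence $(G^n(b)-b)/p^2$ meets every residue class modulo $p^m$ infinitely often.

By (\ref{eq:cycle}) and Hensel's lemma, $f^5$ has a fixed point $\theta\in\Z_p$ with $\theta\equiv486\pmod{p^2}$. Write $f^5(\theta+z)=\theta+\mu z+\kappa z^2+\cdots$. From (\ref{eq:cycle}) we get
\[
\mu\equiv973\cdot1004\cdot549\cdot1092\cdot318\equiv531,\qquad\mu^{10}\equiv-1+8p,\qquad\mu^{20}\equiv1-16p\pmod{p^2}.
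\]
Iterating twenty times gives
\[
G(\theta+z)=\theta+\mu^{20}z+\kappa\mu^{19}\,\frac{\mu^{20}-1}{\mu-1}\,z^2+\cdots.
\]
The coefficients lie in $\Z_p$, and that of $z^2$ is divisible by $p$. As $b-\theta$ has valuation $1$, it follows that $G(b)-b$ has valuation exactly $2$ and that $G'(b)\equiv1\pmod p$. Hence $h(z)=(G(b+p^2z)-b)/p^2$ belongs to $\Z[z]$, and
\[
h(z)\equiv z+\gamma+p\alpha z\pmod{p^2}
\]
for some integers $\alpha,\gamma$ with $p\nmid\gamma$. The sequence in the claim is $h^n(0)$.

We show by induction on $e\geq0$ that the iterate $g=h^{p^e}$ has the form $g(z)=z+p^e(\gamma+p\psi(z))$ with $\psi\in\Z[z]$. Given this form, we have
\[
g^p(z)=z+p^{e+1}\Big(\gamma+\sum_{i=0}^{p-1}\psi(g^i(z))\Big),
\]
and we need the sum to vanish modulo $p$. For $e\geq1$ this holds because $g^i(z)\equiv z\pmod p$. For $e=0$ it holds because $\psi(z)\equiv\alpha z$ and $g^i(z)\equiv z+i\gamma\pmod p$.

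Consequently $h^{p^m}(0)\equiv0$ and $h^{p^{m-1}}(0)\not\equiv0\pmod{p^m}$. The orbit of $0$ modulo $p^m$ is therefore a cycle of length exactly $p^m$, which proves the claim.

\vspace{0.1cm}
{\bf II.} \ Regard $\Phi$ as a polynomial. Then $p\Phi=R(R+1)$, where $R(t)=t(t+5)(t^2+5t+41)/5$ belongs to $\Z_p[t]$. Since $R(b)\equiv-1$ and $R'(b)\equiv16\pmod p$, Taylor's formula gives
\[
\Phi(b+p^2z)\equiv\Phi(b)-16pz\pmod{p^2\Z_p[z]}.
\]
Modulo $p$ the map $f$ sends $17\mapsto19\mapsto11\mapsto9$, and $f'$ vanishes only at $20$. Moreover, $9^2+1=2p$. So the polynomial $F(z)=f^3(\Phi(b+p^2z))\in\Z_p[z]$ satisfies
\[
F(z)^2+1\equiv p(\beta+\varepsilon z)\pmod{p^2\Z_p[z]}
\]
with $\beta\in\Z_p$ and $\varepsilon\in\Z_p^\times$. Hensel's lemma, applied to $(F^2+1)/p$, provides a root $z_0\in\Z_p$ of $F^2+1$. By step I there are infinitely many $n$ with $h^n(0)\equiv z_0\pmod{p^m}$. For these $n$ the number $c_n=F(h^n(0))$ satisfies $p^m\mid c_n^2+1$.
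\end{proof}

\subsection{Further remarks and questions}

We have not optimized the constant $46$. Our bound exceeds that of \cite{CJ} for all $k\geq368$. It is still very far from the available upper bounds, which are doubly exponential in $k$, cf.\ \cite{Lag}.

The tree we constructed branches by means of a single chain. On the other hand, every divisor $d$ of $b^2+1$ with $1<d\leq b$ gives an extension of a solution with product $b$. One expects the average number of such divisors to grow with the length. To exploit them one would need to know how the products are distributed modulo primes which are much larger than $k$. Our method does not provide this.

\begin{question}
Does $Z(k)^{1/k}$ tend to infinity?
\end{question}

Finally, all our solutions extend $S$ or $T$, so they contain $2$ and $3$. They give no information on the existence of a solution with only odd terms. However, by Lemma \ref{lem:return} and (\ref{eq:count}), the construction can start from any solution whose product is congruent to $1$ modulo $5$ and lies in $\B$ modulo $41$.

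\end{document}
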